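\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\E{\mathop{\mathbb E}\nolimits}
\newcommand\pr{\mathop{\mathbb P}\nolimits}
\newcommand\one{\mathbf 1}
\newcommand\eps{\epsilon}
\newcommand\cE{\mathcal E}
\newcommand\norm[1]{\|#1\|}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sdp}{sdp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Optimal ARV Rounding in Graphs of Bounded Threshold Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the integrality gap of the Arora-Rao-Vazirani relaxation of uniform sparsest cut depends on the spectrum of the graph. Let $\sdp$ be the value of the relaxation and $\lambda_k$ the $k$-th smallest eigenvalue of the normalized Laplacian. If $\lambda_k\ge(1+\eps)j\cdot\sdp$ for an integer $j\geq1$, we round the relaxation in polynomial time with ratio $O_\eps(\sqrt j\,k^{1/(2j)})$. Conversely, for all $j\le\log k$ we construct graphs with $\lambda_k\ge(1-\eps)(j+1)\cdot\sdp$ and integrality gap $\Omega_\eps(\sqrt j\,k^{1/(2j)})$.

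In particular, $\lambda_k\gtrsim\log k\cdot\sdp$ suffices for an $O(\sqrt{\log k})$ approximation, and the factor $\log k$ is optimal. Oveis Gharan and Trevisan required a factor $\log^{2.5}k$. It also follows that the $O(\sqrt k)$ bound of Rabani and Venkat is tight when $\lambda_k/\sdp$ is a constant between $1$ and $2$, and that the exponent of $k$ drops each time this ratio passes an integer. Finally, we obtain an $O(\sqrt{\log k})$ approximation whenever the order $k$ expansion satisfies $\phi_k\gtrsim\sqrt{\log k\log n}\cdot\sdp$.
\end{abstract}

\section{Introduction}

This paper asks how well the standard semidefinite relaxation of uniform sparsest cut can be rounded in graphs with few small eigenvalues. Let $G=(V,E)$ be a connected regular graph on $n$ vertices, with loops and parallel edges allowed. We write $u\sim v$ for a uniformly random directed edge. The expansion of a set and of the graph are
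\[
\phi(S):=\pr_{u\sim v}[v\notin S\mid u\in S],\qquad \phi(G):=\min_{0<|S|\le n/2}\phi(S).
\]
Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of the normalized Laplacian. Let $\sdp$ be the value of the Arora-Rao-Vazirani (ARV) relaxation, normalized as in \eqref{eq:arv} below, so that $\lambda_2\le\sdp\le2\phi(G)$. We say that an algorithm \emph{rounds with ratio $\alpha$} if, with high probability, it finds a set of at most $n/2$ vertices and expansion at most $\alpha\cdot\sdp$.

Arora, Rao and Vazirani \cite{ARV09} round with ratio $O(\sqrt{\log n})$. After lower bounds by Devanur et al.\ \cite{DKSV06} and by Kane and Meka \cite{KM13}, a recent preprint of OpenAI \cite{OAI26} showed that the integrality gap can be $\Omega(\sqrt{\log n}/(\log\log n)^3)$. A substantially better ratio therefore needs an assumption on the graph.

A natural assumption is that the threshold rank is low, that is, $\lambda_k$ is large compared with $\sdp$ for some small $k$. Guruswami and Sinop \cite{GS13} achieve a constant ratio in this setting, and Arora, Ge and Sinop \cite{AGS13} do so for small-set expanders. Both use the Lasserre hierarchy and time exponential in $k$.

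For the ARV relaxation itself, two incomparable results were known. Oveis Gharan and Trevisan \cite{OT13} round with ratio $O(\sqrt{\log k})$ if $\lambda_k\gtrsim\log^{2.5}k\cdot\sdp$. Rabani and Venkat \cite{RV17}, improving on \cite{DV14,DHV16}, round with ratio $O_\eps(\sqrt k)$ if $\lambda_k\ge(1+\eps)\sdp$. The random zero sets of Chang, Naor and Ren \cite{CNR25} can be combined with the structure theorem of \cite{OT13} to lower the exponent $2.5$ to $2$ in the integrality gap bound. We know of no earlier result that improves on the dependence $\sqrt k$ when $\lambda_k/\sdp=o(\log^2k)$.

\subsection{Our Results}

Our first theorem interpolates between the ratios $\sqrt k$ and $\sqrt{\log k}$. Logarithms are in base $2$.

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ there are a constant $C_\eps$ and a randomized polynomial time algorithm with the following property. For all integers $j\ge1$ and $k\ge2$, if
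\[
\lambda_k\ge(1+\eps)\,j\cdot\sdp,
\]
then the algorithm rounds the ARV relaxation with ratio $C_\eps\sqrt j\,k^{1/(2j)}$.
\end{theorem}

The second theorem shows that this ratio is optimal up to a factor depending only on $\eps$.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ such that the following hold for every $k\ge3$.
\begin{enumerate}
\item For every $0<\eps<1$ and every integer $1\le j\le\log k$ there is a graph with
\[
\lambda_k\ge(1-\eps)(j+1)\cdot\sdp\qquad\text{and}\qquad\phi(G)\ge c\,\eps^3\sqrt j\,k^{1/(2j)}\cdot\sdp.
\]
\item For every $t>0$ there is a graph with $\lambda_k\ge t\cdot\sdp$ and $\phi(G)\ge c\sqrt{\log k/\log\log k}\cdot\sdp$.
\end{enumerate}
\end{theorem}

Let $\gap(k,t)$ be the supremum of $\phi(G)/\sdp$ over all graphs with $\lambda_k\ge t\cdot\sdp$.

\begin{corollary}\label{cor:gap}
As $k\to\infty$:
\begin{enumerate}
\item $\gap(k,t)=O(\sqrt{\log k})$ if and only if $t=t(k)$ is $\Omega(\log k)$;
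\item $\gap(k,t)=\Theta_t\big(k^{1/(2\lfloor t\rfloor)}\big)$ for every fixed non-integer $t>1$.
\end{enumerate}
\end{corollary}

For the first part, apply Theorem~\ref{thm:main} with $j=\min\{\lfloor t/2\rfloor,\lceil\log k\rceil\}$. If $t=o(\log k)$ along a subsequence, apply Theorem~\ref{thm:lower} with $j=\lceil2t\rceil$ and $\eps=1/2$. For the second part, take $j=\lfloor t\rfloor$ in both theorems.

Oveis Gharan and Trevisan also consider the order $k$ expansion $\phi_k$, the minimum of $\max_i\phi(S_i)$ over disjoint nonempty sets $S_1,\dots,S_k$. They obtain the ratio $O(\sqrt{\log k})$ when $\phi_k\gtrsim\log k\sqrt{\log n}\log\log n\cdot\sdp$. Our rounding scheme, with their partitioning argument and the embedding of \cite{CNR25}, gives the following.

\begin{theorem}\label{thm:phi}
There is a universal constant $C$ such that, if $k\geq 2$ and $\phi_k\ge C\sqrt{\log k\log n}\cdot\sdp$, then the ARV relaxation can be rounded with ratio $O(\sqrt{\log k})$ in randomized polynomial time.
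\end{theorem}

Three questions remain open. When $t$ is much larger than $\log k$, our bounds on $\gap(k,t)$ differ by a factor $\sqrt{\log\log k}$. When $t$ is a fixed integer, they do not determine the exponent of $k$. We also prove no lower bound matching Theorem~\ref{thm:phi}.

\subsection{Structure Theorems and Improved Rounding}

The structure theorem of \cite{OT13} covers most of the solution by $2k$ sets of small diameter. No such cover exists under the hypothesis of Theorem~\ref{thm:main} when $j$ is small. For instance, the cube $\{0,1\}^m$ satisfies that hypothesis with $k=m^{O(j)}$, yet $2^{\Omega(m)}$ small balls are needed to cover it. We use a weaker property. Let $\{x_v\}_{v\in V}$ be the vectors of the solution, translated and scaled so that $\E_vx_v=0$ and $\E_v\norm{x_v}^2=1$.

\begin{definition}
Let $p\ge2$ be an even integer, $0<s\le1$ and $0<\eta\le1/4$. The solution is \emph{$(p,s,\eta)$-correlated} if every set $A$ of at least $(1-\eta)n$ vertices satisfies
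\[
\E_{u,v}\big[\one_A(u)\one_A(v)\ip{x_u}{x_v}^p\big]\ge s^p,
\]
where $u,v$ are independent uniform vertices.
\end{definition}

We show that if $\lambda_k\ge(1+\eps)j\cdot\sdp$, then the solution is either easy to round or correlated with $p=2j$ and $s\approx k^{-1/(2j)}$. We then round every correlated solution in two ways, with ratios $O_\eta(p/s)$ and $O_\eta(\sqrt p\,s^{-1}\log^6(2/s))$. The first is sharp for bounded $j$. For large $j$ we use the second, and the slack $\eps$ in the hypothesis absorbs the logarithm.

\subsection{Techniques}

\subsubsection{The Structure Theorems}
Passing to the $j$-th tensor powers of the vectors, suitably normalized, multiplies the cost by at most $j$. If $\lambda_k$ is still larger than the new cost, a constant fraction of the tensored solution lies in the first $k$ eigenfunctions. Its Gram matrix then has large Frobenius norm, and this norm is the $2j$-th moment of $\ip{x_u}{x_v}$. Tensoring SDP vectors is a standard device (see \cite{CMM06}), and the passage from low threshold rank to global correlation is in the spirit of \cite{BRS11}.

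\subsubsection{The Rounding Schemes}
By the triangle inequality, $v\mapsto\ip{x_u}{x_v}$ is Lipschitz. Region growing as in \cite{LR99} either finds a good cut or shows that these functions have exponential tails. This gives the ratio $p/s$.

To replace $p$ by $\sqrt p$, we split the solution into two parts by a convex program, which is a Moreau decomposition \cite{Mor65}. One part has a small $p$-th correlation moment. The other is a contraction of the solution with small Gaussian width. The chaining argument of \cite{ARV09,Lee05} rounds the second part unless its variance is small, in which case we repeat at a smaller scale. Our chaining lemma is an averaged form of the argument in Rothvoss's notes \cite{Rot16}.

\subsubsection{The Integrality Gaps}
We build a solution that looks like the cube $\{0,1\}^m$ at large scales, so that the graph can be given a cube-like spectrum. A fine structure then destroys all cuts that are sparser than majority.

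The architecture of the fine structure comes from \cite{OAI26}. That paper introduces rounded linear charts over a common parameter cube, Hilbert features of tiny amplitude that permit extension to the charts, and a repair of triangle inequalities by exponential kernels. It analyzes cuts by smoothing, the Maurey--Pisier inequality and duality. We use all of these ideas.

The construction of \cite{OAI26} is Euclidean at large scales, loses powers of $\log m$, and does not control the spectrum. We change the large-scale metric and remove the logarithms. To do so we use two charts given by Kashin's theorem in place of $m^3$ charts, extend by McShane's theorem, and repair at only two scales. We make no attempt to bound the number of vertices, so we do not improve the bound of \cite{OAI26} as a function of $n$.

\section{Preliminaries}

\subsection{SDP Relaxations}
Metrics may assign distance zero to distinct points. A metric $d$ has \emph{negative type} if $d(u,v)=\norm{x_u-x_v}^2$ for some Euclidean vectors $x_v$. The ARV relaxation is
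\begin{equation}\label{eq:arv}
\sdp:=\min\left\{\frac{\E_{u\sim v}d(u,v)}{\E_{u,v}d(u,v)}\ :\ d\not\equiv0\text{ is a metric of negative type on }V\right\}.
\end{equation}
This differs from the normalization of \cite{OT13} by a constant factor. In Sections~\ref{sec:structure} and~\ref{sec:rounding} we fix an optimal solution with $\E_vx_v=0$ and $\E_v\norm{x_v}^2=1$. Then $\E_{u,v}d(u,v)=2$ and $\E_{u\sim v}d(u,v)=2\sdp$. As usual, we ignore the exponentially small errors made in solving convex programs.

\subsection{Notations}
We write $\mu$ for the uniform measure on $V$ and $\norm\cdot$ for the Euclidean norm. The notation $a\lesssim b$ means $a\le Cb$ for a universal constant $C$. A function $F:V\to\R$ is \emph{1-Lipschitz} if $|F(u)-F(v)|\le d(u,v)$ for all $u,v$. Its \emph{deviation} is
\[
\dev(F):=\E_{u,v}|F(u)-F(v)|\ \ge\ \E_v|F(v)-\E F|.
\]
Averaging over the level sets of $F$ gives the standard rounding step \cite{LLR95}.

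\begin{fact}\label{fact:sweep}
If $F$ is 1-Lipschitz and not constant, then some level set of $F$, or its complement, has at most $n/2$ vertices and expansion at most $2\sdp/\dev(F)$.
\end{fact}

Two kinds of functions will be used repeatedly:
\[
N(v):=\norm{x_v}^2=\E_ud(u,v)-1,\qquad f_u(v):=\ip{x_u}{x_v}=\tfrac12\big(N(u)+N(v)-d(u,v)\big).
\]
Both are 1-Lipschitz in $v$, and $\E N=1$ and $\E f_u=0$. Let $B:=\{v:1/2\le N(v)\le2\}$. Outside $B$ we have $\max\{1,N\}\le2|N-1|$. Hence
\begin{equation}\label{eq:B}
\mu(V\setminus B)\le2\dev(N),\qquad\E[\one_{V\setminus B}N]\le2\dev(N).
\end{equation}

\subsection{Spectral Graph Theory}
For a vector-valued function $y$ on $V$, let $\norm y_{L_2}^2:=\E_v\norm{y_v}^2$ and $\cE(y):=\frac12\E_{u\sim v}\norm{y_u-y_v}^2$. Thus $\cE(x)=\sdp$. Let $\Pi$ be the projection on the first $k-1$ eigenfunctions of the Laplacian, applied to each coordinate. Then
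\begin{equation}\label{eq:spectral}
\lambda_k\norm{y-\Pi y}_{L_2}^2\le\cE(y).
\end{equation}

\subsection{Tools from Geometry}
The first two facts are used only for Theorem~\ref{thm:phi}, and the last two only for Theorem~\ref{thm:lower}.

\begin{fact}[\cite{CNR25}]\label{fact:cnr}
For every $n$-point metric $d$ of negative type there are Euclidean vectors $y_v$ with $d(u,v)\le\norm{y_u-y_v}\lesssim\sqrt{\log n}\cdot d(u,v)$ for all $u,v$.
\end{fact}

\begin{fact}[\cite{CCGGP98}]\label{fact:ccggp}
Every finite subset of $\R^h$ has a random partition into parts of diameter at most $1/4$ that separates each pair $y,y'$ with probability $O(\sqrt h\,\norm{y-y'})$.
\end{fact}

\begin{fact}[\cite{Kas77,Sza78}]\label{fact:kashin}
Let $Y$ be a uniformly random subspace of $\R^h$ of a given dimension at most $3h/4$. With probability tending to $1$ as $h\to\infty$, every $y\in Y$ satisfies $\sqrt h\,\norm y\lesssim\norm y_1$.
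\end{fact}

\begin{fact}[\cite{Pis86}]\label{fact:pisier}
If $f$ is smooth on $[0,1]^m$ and $\theta,\theta'$ are independent uniform points, then $\E|f(\theta)-f(\theta')|\le\frac12\E\norm{\nabla f(\theta)}$.
\end{fact}

Fact~\ref{fact:pisier} is the Maurey--Pisier inequality for Gaussian measure, whose constant is $\sqrt{\pi/2}$, composed with the Gaussian distribution function in each coordinate. We also use the Gaussian Poincar\'e inequality: an $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$.

\section{Statement of Our Results}

\begin{theorem}[$\lambda_k$ Structure Theorem]\label{thm:structlambda}
Suppose that $\lambda_k\ge(1+\eps)j\cdot\sdp$, where $0<\eps<1$. Then either $\dev(N)\ge\eps/32$, or the solution is $(2j,\ \eps k^{-1/(2j)}/8,\ \eps/32)$-correlated.
\end{theorem}

\begin{theorem}[$\phi_k$ Structure Theorem]\label{thm:structphi}
Suppose that $\phi_k\ge C\sqrt{\log k\log n}\cdot\sdp$ for a large enough universal constant $C$. Then either $\dev(N)\ge1/16$, or the solution is $(p,1/8,1/4)$-correlated for every even $p\ge\log(1000k)$.
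\end{theorem}

\begin{theorem}[Rounding by Region Growing]\label{thm:region}
A $(p,s,\eta)$-correlated solution can be rounded with ratio $O(p/(\eta s))$ in polynomial time.
\end{theorem}

\begin{theorem}[Rounding by Chaining]\label{thm:chain}
A $(p,s,\eta)$-correlated solution can be rounded with ratio $O_\eta(\sqrt p\,s^{-1}\log^6(2/s))$, in randomized time polynomial in $n$, $p$, $1/\eta$ and $\log(1/s)$.
\end{theorem}

Theorem~\ref{thm:phi} follows from Theorems~\ref{thm:structphi} and~\ref{thm:chain} and Fact~\ref{fact:sweep}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $j\le\lceil\log k\rceil$. We may also assume $\dev(N)<\eps/96$, since otherwise Fact~\ref{fact:sweep} gives ratio $O(1/\eps)$. Put $K:=k^{1/(2j)}$. If $j\le4/\eps$, Theorems~\ref{thm:structlambda} and~\ref{thm:region} give ratio $O(jK/\eps^2)=O_\eps(K)$.

If $j>4/\eps$, let $j':=\lceil(1+\eps/4)j\rceil\le(1+\eps/2)j$. Then $(1+\eps/3)j'\le(1+\eps)j$, so Theorem~\ref{thm:structlambda} applies with $j'$ and $\eps/3$. Theorem~\ref{thm:chain} now gives ratio
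\[
O_\eps\big(\sqrt{j'}\,K^{1/(1+\eps/4)}\log^6(2K)\big)=O_\eps(\sqrt j\,K).\qedhere
\]
\end{proof}

The lower bound rests on the following construction. For $0<\eta\le1/4$, let $\psi(t)$ be the point of $[-\eta/2,\eta/2]$ nearest to $t-1/2$. For $\theta,\theta'\in\R^m$ define
\[
D(\theta,\theta'):=\frac1{\sqrt m}\sum_{a=1}^m|\psi(\theta_a)-\psi(\theta'_a)|\ \le\ \norm{\theta-\theta'}.
\]
For an integer $q$, let $I:=\{(i-\frac12)/q:1\le i\le q\}$ and $X:=I^m$.

\begin{theorem}[Gap Metric]\label{thm:metric}
There are universal constants $m_0,C_0$ such that the following holds for all $m\ge m_0$, $q\ge\sqrt m$, $0<\eta\le1/4$ and $\delta>0$. There are a finite set $V_0\supseteq X$ and a metric $d$ of negative type on $V_0$ such that $|d-D|\le\delta$ on $X\times X$, and every 1-Lipschitz map $F$ from $(V_0,d)$ to a finite-dimensional $\ell_1$ space satisfies
\[
\E_{u,v\in X}\norm{F(u)-F(v)}_1\le C_0.
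\]
\end{theorem}

\section{The Structure Theorems}\label{sec:structure}

\subsection{$\lambda_k$ structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:structlambda}]
Assume $\dev(N)<\eps/32$. Let $y_v:=\norm{x_v}^{1-j}x_v^{\otimes j}$, with $y_v=0$ if $x_v=0$. Then $\norm{y_v}=\norm{x_v}$. If $\rho$ is the cosine of the angle between $x_u$ and $x_v$, then $1-\rho^j\le j(1-\rho)$, and so
\[
\norm{y_u-y_v}^2=(\norm{x_u}-\norm{x_v})^2+2\norm{x_u}\norm{x_v}(1-\rho^j)\le j\norm{x_u-x_v}^2.
\]
Thus $\cE(y)\le j\cdot\sdp$, and \eqref{eq:spectral} gives $\norm{\Pi y}_{L_2}^2\ge1-\frac1{1+\eps}\ge\eps/2$.

Let $\mu(A)\ge1-\eps/32$ and put $y':=\one_{A\cap B}\,y$. By \eqref{eq:B},
\[
\norm{y-y'}_{L_2}^2\le2\dev(N)+2\mu(V\setminus A)\le\eps/8.
\]
Hence $\norm{\Pi y'}_{L_2}\ge\sqrt{\eps/2}-\sqrt{\eps/8}=\sqrt{\eps/8}$. Let $g_1,\dots,g_{k-1}$ be the first eigenfunctions, orthonormal in $L_2(\mu)$. By Cauchy--Schwarz,
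\[
\frac\eps8\le\norm{\Pi y'}_{L_2}^2=\E_{u,v}\Big[\ip{y'_u}{y'_v}\sum_ig_i(u)g_i(v)\Big]\le\sqrt k\,\big(\E_{u,v}\ip{y'_u}{y'_v}^2\big)^{1/2}.
\]
For $u,v\in B$ we have $\ip{y_u}{y_v}^2\le4^{j-1}\ip{x_u}{x_v}^{2j}$. Therefore
\[
\E_{u,v}\big[\one_A(u)\one_A(v)\ip{x_u}{x_v}^{2j}\big]\ge\frac{\eps^2}{64\cdot4^{j-1}k}\ge\frac{(\eps/8)^{2j}}k.\qedhere
\]
\end{proof}

\subsection{$\phi_k$ structure theorem}

The proof follows the partition-and-merge argument of \cite{OT13}.

\begin{proof}[Proof of Theorem~\ref{thm:structphi}]
Assume $\dev(N)<1/16$. Let $\mu(A)\ge3/4$ and put $A':=A\cap B$, so that $\mu(A')\ge5/8$. Put $\delta:=1/(1000k)$. We claim that
\begin{equation}\label{eq:close}
\pr_{u,v}[u,v\in A'\text{ and }d(u,v)<1/2]\ge\delta.
\end{equation}
Such pairs have $\ip{x_u}{x_v}\ge1/4$, and $4^{-p}\delta\ge8^{-p}$, so the claim proves the theorem.

Suppose that \eqref{eq:close} fails. Embed $V$ by Fact~\ref{fact:cnr} and apply a normalized Gaussian projection to $h=O(\log k)$ dimensions. The projection does not increase any distance in expectation, and it halves a given distance with probability at most $\delta$. Then partition by Fact~\ref{fact:ccggp}. A pair $u,v$ is separated with probability $O(\sqrt{\log k\log n})\,d(u,v)$. If $d(u,v)\ge1/2$, it stays together with probability at most $\delta$.

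By Markov's inequality, some partition cuts a fraction $\gamma\lesssim\sqrt{\log k\log n}\cdot\sdp$ of the edges and has $\sum_P\mu(P\cap A')^2\le6\delta$, where $P$ ranges over its parts. Call $\mu(P\cap A')$ the mass of $P$. Parts of mass at least $1/(16k)$ have total mass at most $96k\delta<1/8$. The other parts have total mass at least $1/2$, so we can merge them greedily into $2k$ disjoint sets of mass between $1/(16k)$ and $1/(8k)$. At least $k$ of these sets $T$ satisfy $\pr_{u\sim v}[u\in T,v\notin T]\le\gamma/k$. Hence $\phi_k\le16\gamma$, a contradiction when $C$ is large.
\end{proof}

\section{The Rounding Algorithms}\label{sec:rounding}

By Fact~\ref{fact:sweep}, it is enough to find a 1-Lipschitz function of large deviation.

\subsection{Rounding by region growing}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Let $\Delta:=s/(3p)$. If some $f_u$ has deviation at least $\Delta/8$, we are done. Otherwise $\mu(|f_u|\ge\Delta)\le1/8$ for every $u$.

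Start with $A=V$ and $Z=\emptyset$. For the current $A$, write $S_{u,i}:=\{v\in A:|f_u(v)|\ge i\Delta\}$. While $\mu(A)\ge1-\eta$ and there are $u$ and $i\ge1$ with $\mu(S_{u,i+1})>\mu(S_{u,i})/2$, add $S_{u,i+1}$ to $Z$ and remove $S_{u,i}$ from $A$. Each step removes at least one vertex and measure at most $1/8$. At all times $\mu(Z)\ge(1-\mu(A))/2$, and $Z$ is at distance at least $\Delta$ from $A$ because each $f_u$ is 1-Lipschitz.

Suppose that the process stops with $\mu(A)\ge1-\eta$. Then $\mu(S_{u,i})\le2^{-i}$ for all $u$ and all $i\geq0$, so
\[
\E_v[\one_A(v)f_u(v)^p]\le\Delta^p\sum_{i\ge0}2^{-i}(i+1)^p\le2^{p+1}p!\,\Delta^p\le(2p\Delta)^p<s^p.
\]
This contradicts the hypothesis. So the process stops with $\mu(Z)\ge\eta/2$ and $\mu(A)\ge1/2$. The function $d(\cdot,Z)$ then has deviation at least $\eta\Delta/2$.
\end{proof}

\subsection{Rounding by chaining}

Let $\xi$ denote a standard Gaussian vector. The \emph{width} of $y:V\to\R^h$ is $\E\max_v\ip\xi{y_v}$. We call $y$ \emph{short} if $\norm{y_u-y_v}^2\le d(u,v)$ for all $u,v$.

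\begin{lemma}[Chaining]\label{lem:chain}
Let $y$ be short, with $\norm{y_v}^2\le\sigma$ for all $v$ and $\norm{y-\E y}_{L_2}^2\ge\beta\sigma>0$. Suppose that its width is at most $W\sqrt\sigma$, where $W\ge1$. Then, in randomized time polynomial in $n$ and $1/\beta$, we can find a 1-Lipschitz function $F$ with $\dev(F)\gtrsim\beta^{7/2}\sigma/W$.
\end{lemma}

\begin{proof}
Rescale $y$ and $d$ so that $\sigma=1$. Put
\[
\gamma:=\sqrt\beta/4,\qquad L:=\lceil3W/\gamma\rceil,\qquad\Delta:=\frac{\gamma^2\beta}{1280L}\gtrsim\frac{\beta^{5/2}}W.
\]
Given $\xi$, scan the unordered pairs in a fixed order and greedily build a maximal matching among the pairs with $d(u,v)\le\Delta$ and $|\ip\xi{y_u-y_v}|\ge\gamma$. Orient each matched pair toward its endpoint of larger projection. Replacing $\xi$ by $-\xi$ reverses every arc. So each vertex $v$ is a tail and a head with the same probability $q_v$. Let $\bar q:=\E_vq_v$.

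{\bf i) The matching is small.} We show that $\bar q\le\beta/80$. For $0\le\ell\le L$ let
\[
Y_\ell(v):=\max_{u:\,d(u,v)\le\ell\Delta}\ip\xi{y_u-y_v},\qquad m_\ell(v):=\E Y_\ell(v)\in[0,W].
\]
Since $y$ is short, $Y_\ell(v)$ is a $\sqrt{L\Delta}$-Lipschitz function of $\xi$, and its variance is at most $L\Delta$. Hence, for any event $Q$ of probability $q_v$,
\[
\big|\E[\one_QY_\ell(v)]-q_vm_\ell(v)\big|\le\sqrt{q_vL\Delta}.
\]
For an arc from $v$ to $u$, the triangle inequality gives $Y_{\ell+1}(v)\ge Y_\ell(u)+\gamma$. Sum this over the arcs, divide by $n$ and take expectations. We get
\[
\E_v\big[q_v\big(m_{\ell+1}(v)-m_\ell(v)\big)\big]\ge\gamma\bar q-2\sqrt{\bar qL\Delta}.
\]
If $\bar q>\beta/80$, the right side is at least $\gamma\bar q/2$. Summing over $\ell<L$ then gives $W\bar q\ge L\gamma\bar q/2$, contrary to the choice of $L$.

{\bf ii) Construction of the function.} Mark each interval $[i\gamma,(i+1)\gamma)$, $i\in\mathbb Z$, independently with probability $1/2$. Let $Z$ be the set of unmatched vertices whose projection lies in a marked interval. Let $F:=\min\{\Delta,d(\cdot,Z)\}$, with $F\equiv\Delta$ if $Z$ is empty.

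Suppose that $u,v$ are unmatched and their projections differ by at least $2\gamma$. With probability $1/16$, the interval of $u$ is marked, while the interval of $v$ and its two neighbors are not. In that case $F(u)=0$, and $F(v)=\Delta$ by maximality of the matching.

For random $u,v$, the quantity $\norm{y_u-y_v}^2$ is at most $4$ and has mean at least $2\beta$. So it is at least $\beta$ with probability at least $\beta/4$. Given this, the projections differ by at least $2\gamma$ with probability more than $0.6$. The probability that $u$ or $v$ is matched is at most $4\bar q\le0.05\beta$. Hence $\E\dev(F)\ge\beta\Delta/160$. As $\dev(F)\le\Delta$ always, we have $\dev(F)\ge\beta\Delta/320$ with probability at least $\beta/320$. We repeat and keep the best $F$.
\end{proof}

For even $p$ and $z:V\to\R^h$, define
\[
\norm z_{(p)}:=\big(\E_{u,v}\ip{z_u}{z_v}^p\big)^{1/(2p)}.
\]
This is a norm. Indeed, $\E_{u,v}\ip{z_u}{z'_v}^p=\ip{\E z^{\otimes p}}{\E z'^{\otimes p}}\le\norm z_{(p)}^p\norm{z'}_{(p)}^p$, and the triangle inequality follows by expanding $\ip{z_u+z'_u}{z_v+z'_v}$ and applying Minkowski's inequality. For every set $A$ we have
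\begin{equation}\label{eq:norm}
\norm{\E[\one_Az]}\le\norm{\one_Az}_{(p)}\le\norm z_{(p)}\le\max_v\norm{z_v}.
\end{equation}
In this notation, the solution is correlated if $\norm{\one_Ax}_{(p)}^2\ge s$ whenever $\mu(A)\ge1-\eta$.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $y$ be short with $\norm{y_v}^2\le\sigma$ for all $v$, and let $H>0$. In polynomial time we can write $y=y'+z$ so that $\norm z_{(p)}^2\le H$, the map $y'$ is short, $\norm{y'_v}^2\le\sigma$ for all $v$, and $y'$ has width at most $\sigma^{3/2}\sqrt p/H$.
\end{lemma}

\begin{proof}
Put $c:=\sigma/H^p$. Let $z$ minimize the strongly convex function $\frac12\norm{y-z}_{L_2}^2+\frac c{2p}\norm z_{(p)}^{2p}$, and let $y':=y-z$. Setting the gradient to zero gives
\[
y'_u=c\,\E_v\big[\ip{z_u}{z_v}^{p-1}z_v\big]=\nabla\Psi(z_u),\qquad\text{where }\Psi(\zeta):=\frac cp\E_v\ip\zeta{z_v}^p.
\]
Since $\Psi$ is convex, $\ip{y'_u-y'_v}{z_u-z_v}\ge0$. Hence $\norm{y'_u-y'_v}\le\norm{y_u-y_v}$, and $y'$ is short. Next,
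\[
\norm{y'_u}^2+\norm{z_u}^2+2c\,\E_v\ip{z_u}{z_v}^p=\norm{y_u}^2\le\sigma.
\]
Therefore $\norm{y'_u}^2\le\sigma$, $\norm{z_u}^2\le\sigma$ and $\E_v\ip{z_u}{z_v}^p\le H^p$ for all $u$. In particular $\norm z_{(p)}^2\le H$. By H\"older's inequality,
\[
\max_u\ip\xi{y'_u}\le cH^{p-1}\big(\E_v\ip\xi{z_v}^p\big)^{1/p}.
\]
The $p$-th moment of a standard Gaussian is at most $p^{p/2}$. By Jensen's inequality, the right side has expectation at most $(\sigma/H)\sqrt{p\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $\sigma_i:=2\cdot4^{-i}/\eta$. Let $R$ be the least positive integer with $\sigma_R\le s/(3R+6)^2$, and put
\[
H:=\frac s{(3R+6)^2},\qquad\beta:=\frac\eta{8R}.
\]
Then $R=O(\log(2/(\eta s)))$, and $\sigma_i\ge H$ for $i<R$. We find a 1-Lipschitz function of deviation $\Omega(\beta^{7/2}H/\sqrt p)$, which proves the theorem.

Let $y^0_v$ be the nearest point to $x_v$ in the ball of radius $\sqrt{\sigma_0}$ about the origin. Discard the vertices with $y_v^0\ne x_v$; they have measure at most $\eta/2$. Projection on a ball is a contraction, so $y^0$ is short. Discarding is only bookkeeping, and all maps remain defined on all of $V$.

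For $i=0,\dots,R-1$, apply Lemma~\ref{lem:decomp} with $\sigma=\sigma_i$ to write $y^i=y'+z^i$. Put $b^i:=\E y'$. If $\norm{y'-b^i}_{L_2}^2\ge\beta\sigma_i$, apply Lemma~\ref{lem:chain} to $y'$ with $W=\sigma_i\sqrt p/H\ge1$, and we are done. Otherwise, let $y^{i+1}$ be the projection of $y'-b^i$ on the ball of radius $\sqrt{\sigma_{i+1}}$, and discard the vertices that this projection moves. They have measure at most $4\beta$.

Suppose that all $R$ rounds are completed. The set $A$ of vertices never discarded has $\mu(A)\ge1-\eta$. On $A$ we have $x=z+b$, where
\[
z:=z^0+\dots+z^{R-1}+y^R,\qquad\norm z_{(p)}\le(R+1)\sqrt H,
\]
and $b:=\sum_ib^i$ is a constant vector. The function $f:=\E_u[\one_A(u)f_u]$ is 1-Lipschitz with mean zero. If $\dev(f)\ge H$, we are done. Otherwise $\norm{\E[\one_Ax]}^2=\E[\one_Af]\le H$. Since $\mu(A)\,b=\E[\one_Ax]-\E[\one_Az]$, inequality \eqref{eq:norm} gives $\norm b\le2(R+2)\sqrt H$. Therefore
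\[
\norm{\one_Ax}_{(p)}\le(3R+5)\sqrt H<\sqrt s,
\]
which contradicts the hypothesis.
\end{proof}

\section{The Integrality Gaps}

\subsection{The gap metric}

In this subsection we prove Theorem~\ref{thm:metric}. We first choose two copies of Euclidean space inside $\ell_1^{2m}$.

\begin{lemma}\label{lem:charts}
For large enough $m$ there are $2m\times m$ matrices $A_1,A_2$, with no zero rows, such that for all $\theta\in\R^m$, $\nu\in\{1,2\}$ and $c_1,c_2\in\R^{2m}$,
\begin{align}
\norm\theta&\le\norm{A_\nu\theta}_1,\label{eq:K1}\\
\norm{A_1^Tc_1}&\lesssim\frac{\norm{c_1}_1+\norm{c_2}_1}m+\norm{A_1^Tc_1-A_2^Tc_2}.\label{eq:K2}
\end{align}
\end{lemma}

\begin{proof}
Let $B_1,B_2$ be $2m\times m$ matrices with independent standard Gaussian entries. With probability tending to $1$, their singular values lie in $[\sqrt m/3,3\sqrt m]$ \cite{DS01}. Their ranges are uniformly random $m$-dimensional subspaces of $\R^{2m}$. The kernel of $T:=[B_1^T,-B_2^T]$ is a uniformly random $3m$-dimensional subspace of $\R^{4m}$. So we may assume that Fact~\ref{fact:kashin} holds for all three subspaces. Then $m\norm\theta\lesssim\norm{B_\nu\theta}_1$, and \eqref{eq:K1} holds for $A_\nu:=CB_\nu/m$ with a universal $C$.

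Write $c=(c_1,c_2)$ as $c'+c''$, with $c'\in\ker T$ and $c''\perp\ker T$. Then $\norm{c''}\le3\norm{Tc}/\sqrt m$ and
\[
\norm{c'}\lesssim\norm{c'}_1/\sqrt m\le\norm c_1/\sqrt m+2\norm{c''}.
\]
Hence $\norm{B_1^Tc_1}\le3\sqrt m\norm c\lesssim\norm c_1+\norm{Tc}$. Multiplying by $C/m$ gives \eqref{eq:K2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $L$ be a large integer, $h:=\eta/L$ and $r:=h\sqrt m$. We will choose $L$ so that $r$ is small in terms of $m$ and $\delta$. For $t>0$ and $\alpha,\beta\in[0,\infty]$, write
\[
J_t(\alpha,\beta):=\min\{\alpha,t\}\min\{\beta,t\}/t.
\]

{\bf i) Vectors for the parameter space.} Divide $[\frac{1-\eta}2,\frac{1+\eta}2]$ into $L$ intervals of length $h$. Let $\zeta_{a,i}(\theta)\in[0,1]$ be the fraction of the $i$-th interval that lies to the left of $\theta_a$. With $\omega:=h/\sqrt m$, we have $\omega\norm{\zeta(\theta)-\zeta(\theta')}_1=D(\theta,\theta')$. For each $a$, at most one of the numbers $\zeta_{a,i}(\theta)$ is fractional. It follows that $\omega\norm{\zeta(\theta)-\zeta(\theta')}^2$ is within $\omega m/2=r/2$ of $D(\theta,\theta')$.

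Only the fractional coordinates of $\zeta(\theta)$ can contribute positively to $-\ip{\zeta(\theta')-\zeta(\theta)}{\zeta(\theta'')-\zeta(\theta)}$. So $\omega$ times this quantity is at most
\[
\omega\sum_a\min\Big\{\frac{|\theta'_a-\theta_a|}h,1\Big\}\min\Big\{\frac{|\theta''_a-\theta_a|}h,1\Big\}\le J_r(\norm{\theta'-\theta},\norm{\theta''-\theta}),
\]
by Cauchy--Schwarz.

For $z\in\{0,1\}^{mL}$, let $\chi_z(\theta)$ be the probability of $z$ under the product distribution with mean $\zeta(\theta)$. The map $\chi=(\chi_z)_z$ is bounded and Lipschitz. Choose $\kappa>0$ so small that every $\kappa^2\chi_z$ is 1-Lipschitz and
\[
\kappa\norm{\chi(\theta)-\chi(\theta')}\le\min\{\norm{\theta-\theta'},r\}/\sqrt r\qquad\text{for all }\theta,\theta'.
\]
Let $e_z$ be orthonormal vectors. The vectors $x_z:=(\sqrt\omega\,z,\kappa e_z)$ are linearly independent. Define
\[
P(\theta):=\sum_z\chi_z(\theta)x_z=\big(\sqrt\omega\,\zeta(\theta),\,\kappa\chi(\theta)\big).
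\]
The estimates above give
\begin{gather}
\big|\norm{P(\theta)-P(\theta')}^2-D(\theta,\theta')\big|\le2r,\label{eq:P1}\\
-\ip{P(\theta')-P(\theta)}{P(\theta'')-P(\theta)}\le2J_r(\norm{\theta'-\theta},\norm{\theta''-\theta}).\label{eq:P2}
\end{gather}
Moreover, $\ip{P(\theta)}{x_z}=\omega\ip{\zeta(\theta)}z+\kappa^2\chi_z(\theta)$ is 2-Lipschitz in $\theta$ for every $z$.

{\bf ii) Extension to the charts.} Let $\Omega$ be the disjoint union of two copies of $\R^{2m}$, called charts. Let $\ell$ be the $\ell_1$ distance within each chart, with $\ell=\infty$ between the charts. Write $\iota_\nu(\theta)$ for the point $A_\nu\theta$ of chart $\nu$.

By \eqref{eq:K1}, the function $\iota_\nu(\theta)\mapsto\ip{P(\theta)}{x_z}$ is 2-Lipschitz for $\ell$. Real-valued Lipschitz functions extend with the same constant (McShane's theorem), so it has a 2-Lipschitz extension $k_z:\Omega\to\R$. Let $Q(u)$ be the unique vector in the span of the $x_z$ with $\ip{Q(u)}{x_z}=k_z(u)$ for all $z$. Then $Q(\iota_\nu(\theta))=P(\theta)$, and $Q$ is $M$-Lipschitz for some finite $M\ge1$.

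Put $\tau:=\min\{r,M^{-2}\}$. Let $\Omega_\tau$ be the set of points $u$ within distance $\tau$ of some $\iota_\nu(\theta)$. Fix one such $\theta$ and call it $\theta_u$, taking $\theta_u=\theta$ if $u=\iota_\nu(\theta)$. For $w\in\Omega_\tau$, the vector $Q(w)$ is within $M\tau$ of $P(\theta_w)$, which is a convex combination of the $x_z$. Hence, for all $u,v\in\Omega$,
\begin{equation}\label{eq:Q1}
|\ip{Q(u)-Q(v)}{Q(w)}|\le(2+M^2\tau)\,\ell(u,v)\le3\ell(u,v).
\end{equation}
Applying this twice gives, for $u,w\in\Omega_\tau$,
\begin{equation}\label{eq:Q2}
|\ip{Q(u)}{Q(w)}-\ip{P(\theta_u)}{P(\theta_w)}|\le6\tau.
\end{equation}

{\bf iii) Repair of the triangle inequalities.} Let $u,v,w\in\Omega_\tau$. Put $\alpha:=\ell(u,v)$, $\beta:=\ell(v,w)$ and $T:=-\ip{Q(u)-Q(v)}{Q(w)-Q(v)}$. We claim that
\begin{equation}\label{eq:defect}
T\le24\big(J_r(\alpha,\beta)+J_\tau(\alpha,\beta)\big).
\end{equation}
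By symmetry we may assume $\alpha\le\beta$. There are three cases.
\begin{itemize}
\item If $\beta\le\tau$, then $T\le M^2\alpha\beta\le J_\tau(\alpha,\beta)$.
\item If $\alpha\le\tau<\beta$, then \eqref{eq:Q1} gives $T\le6\alpha=6J_\tau(\alpha,\beta)$.
\item If $\tau<\alpha$, then $\norm{\theta_u-\theta_v}\le3\alpha$ and $\norm{\theta_w-\theta_v}\le3\beta$ by \eqref{eq:K1}. So \eqref{eq:P2} and \eqref{eq:Q2} give $T\le18J_r(\alpha,\beta)+24\tau$, and here $\tau=J_\tau(\alpha,\beta)$.
\end{itemize}

Let $\rho_t:=t(1-e^{-\ell/t})\le\min\{\ell,t\}$. The kernel $e^{-\ell/t}$ is positive semidefinite on each chart and zero between the charts, so $\rho_t$ is a squared Hilbert distance. Since $\ell(u,w)\le\alpha+\beta$,
\[
\rho_t(u,v)+\rho_t(v,w)-\rho_t(u,w)\ge t(1-e^{-\alpha/t})(1-e^{-\beta/t})\ge J_t(\alpha,\beta)/4.
\]
The squared distances of $Q$ violate the triangle inequality at $v$ by $2T$. Hence, by \eqref{eq:defect},
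\[
d(u,v):=\norm{Q(u)-Q(v)}^2+200\big(\rho_r(u,v)+\rho_\tau(u,v)\big)
\]
is a metric of negative type on $\Omega_\tau$. By \eqref{eq:Q1}, \eqref{eq:Q2} and \eqref{eq:P1},
\begin{equation}\label{eq:d}
d(u,v)\le500\,\ell(u,v),\qquad|d(u,v)-D(\theta_u,\theta_v)|\le500r.
\end{equation}

Identify $X$ with $\iota_1(X)$. In chart $\nu$, take the cells of the grid $\frac\tau{2m}\mathbb Z^{2m}$ that meet $A_\nu[-1,2]^m$. Let $V_0$ consist of $X$ and the corners of these cells. Each cell has $\ell$-diameter $\tau$, so $V_0\subseteq\Omega_\tau$. If $r\le\delta/500$, then $|d-D|\le\delta$ on $X\times X$.

{\bf iv) Contractions into $\ell_1$.} Let $F=(F_b)_b$ be a 1-Lipschitz map from $V_0$ to a finite-dimensional $\ell_1$ space. Interpolate $F$ multilinearly on each cell. For $\theta\in[-1,2]^m$, let $f_\nu(\theta)$ be the interpolated value at $\iota_\nu(\theta)$. This is a convex combination of values $F(u)$ with $\norm{\theta_u-\theta}\le2\tau$. By \eqref{eq:d}, for all $x\in X$,
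\begin{equation}\label{eq:f}
\norm{f_1(\theta)-f_2(\theta)}_1\le504r,\qquad\norm{f_1(\theta)-F(x)}_1\le\norm{\theta-x}+502r.
\end{equation}

Inside a cell, each of the $2m$ partial derivatives of the interpolation is a convex combination of difference quotients of $F$ along grid edges. By \eqref{eq:d}, it has $\ell_1$ norm at most $500$. The map $f_\nu$ is Lipschitz, and $\iota_\nu(\theta)$ is interior to a cell for almost every $\theta$. So, almost everywhere,
\begin{equation}\label{eq:grad}
\nabla f_{\nu,b}(\theta)=A_\nu^Tc_{\nu,b}(\theta),\qquad\text{where }\sum_b\norm{c_{\nu,b}(\theta)}_1\le1000m.
\end{equation}

Fix a smooth probability density $\varphi$ supported in the unit ball of $\R^m$, depending only on $m$. Let $\bar f_\nu:=f_\nu*\varphi$ on $[0,1]^m$. Then $\bar f_\nu$ satisfies \eqref{eq:grad} with $c_{\nu,b}*\varphi$ in place of $c_{\nu,b}$. By \eqref{eq:f}, if $r$ is small enough in terms of $m$,
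\[
\sum_b\norm{\nabla\bar f_{1,b}(\theta)-\nabla\bar f_{2,b}(\theta)}\le504r\int\norm{\nabla\varphi}\le1.
\]
Apply \eqref{eq:K2} to each $b$ and sum. This gives $\sum_b\norm{\nabla\bar f_{1,b}(\theta)}\lesssim1$ everywhere on $[0,1]^m$. Fact~\ref{fact:pisier} then gives $\E\norm{\bar f_1(\theta)-\bar f_1(\theta')}_1\lesssim1$.

Finally, let $x$ be the point of $X$ nearest to a uniform $\theta\in[0,1]^m$. Then $x$ is uniform in $X$, and $\norm{\theta-x}\le\sqrt m/(2q)\le1/2$. By \eqref{eq:f}, $\norm{\bar f_1(\theta)-F(x)}_1\lesssim1$. The theorem follows from the triangle inequality.
\end{proof}

\subsection{From the metric to a graph}

For symmetric nonnegative weights $w$ on ordered pairs, let
\[
\cE_w(f):=\frac12\sum_{u,v}w(u,v)(f(u)-f(v))^2,\qquad w\cdot d:=\sum_{u,v}w(u,v)d(u,v).
\]
We write $\E_X$ and $\Var_X$ for mean and variance under the uniform measure on $X$. The next lemma turns a weighted graph with a distinguished set of vertices into a regular graph.

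\begin{lemma}\label{lem:regular}
Let $X\subseteq V_0$ be any finite sets, $d$ a metric of negative type on $V_0$, and $w$ weights on $V_0$. Suppose that $\Lambda,\Phi,K>0$ satisfy the following.
\begin{enumerate}
\item[(a)] $\cE_w(f)\ge\Lambda\E_Xf^2$ for all $f$ in a subspace of $\R^{V_0}$ of codimension less than $k$.
\item[(b)] $\cE_w(\one_S)\ge\Phi\Var_X(\one_S)$ for all $S\subseteq V_0$.
\item[(c)] $w\cdot d<K\,\E_{u,v\in X}d(u,v)$.
\end{enumerate}
Then for every $0<\delta<1$ there is a connected regular graph with
\[
\lambda_k\ge(1-\delta)\frac\Lambda K\cdot\sdp,\qquad\phi(G)\ge\frac\Phi{4K}\cdot\sdp.
\]
\end{lemma}

\begin{proof}
Take a large set $V\supseteq V_0$ and a map $\pi:V\to X$ that fixes $X$ and has fibers of equal size. Extend $d$ by placing each $v\notin V_0$ at the location of $\pi(v)$. Add weight to the pairs $\{v,\pi(v)\}$ so that the quadratic form becomes
\[
\cE'(f):=\cE_w(f)+T\norm{f-f\circ\pi}_{L_2}^2,
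\]
where $L_2$ refers to the uniform measure on $V$ and $T$ is a large number.

The function $f\circ\pi$ has the same distribution as $f|_X$, and $\norm{f-f\circ\pi}_{L_2}\le\sqrt{\cE'(f)/T}$. By the triangle inequality, (a) and (b) hold for $\cE'$ and the uniform measure on $V$, with constants $(\Lambda^{-1/2}+T^{-1/2})^{-2}$ and $(\Phi^{-1/2}+T^{-1/2})^{-2}$. Fix $T$ so that these are at least $(1-\delta)\Lambda$ and $\Phi/2$.

Only vertices of $V_0$ can have $d(v,\pi(v))\ne0$. So, as $|V|\to\infty$, the cost of the new edges tends to $0$ and the average distance in $V$ tends to that in $X$. Thus (c) holds with $V$ in place of $X$ for large $|V|$. Round the weights up to rationals while keeping (c), clear denominators, and add loops to equalize the degrees. This multiplies the quadratic form and the cost by the same factor. The bound on $\lambda_k$ follows from the Courant--Fischer theorem. The bound on $\phi(G)$, and connectivity, follow from $\phi(S)=\cE(\one_S)/\mu(S)$ and $\Var(\one_S)\ge\mu(S)/2$ for $\mu(S)\le1/2$.
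\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:regular} to a single edge. For $k\ge3$, condition (a) holds on the zero subspace with any $\Lambda$. This gives graphs with $\lambda_k/\sdp$ arbitrarily large, and $\phi(G)\ge\sdp/2$ always holds. So in both parts we may assume that the claimed gap, without the factor $c\eps^3$ or $c$, exceeds any given universal constant. In particular, the dimensions $m$ chosen below are at least $m_0$.

Let $\eta\le1/4$ be a power of $2$, and let $q=2^R$ be the least power of $2$ with $q\ge\max\{\sqrt m,2/\eta\}$.

{\bf i) A graph on $X$.} For $0\le i<R$, let $E_i$ be the operator that averages a function on $I$ over each dyadic interval of length $2^{-i}$. Define
\[
\mathcal L_0:=\sum_{i=0}^{R-1}(2i+1)(\mathrm{Id}-E_i).
\]
The Haar basis diagonalizes $\mathcal L_0$. Its eigenvalues are $0$, with multiplicity one, and $(i+1)^2$, with multiplicity $2^i$, for $0\le i<R$.

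Let $\mathcal L_X$ be the sum of $m$ copies of $\mathcal L_0$, one acting on each coordinate of $X=I^m$. Its quadratic form in $L_2(X)$ is $\cE_{w_0}$, for the following weights $w_0$. For each coordinate and each $i$, take $2i+1$ times the law of a uniform point paired with the point obtained by resampling that coordinate within its dyadic interval of length $2^{-i}$. Then add these up.

Let $\delta_i:=\E|\psi(t)-\psi(t')|$, where $t$ is uniform in $I$ and $t'$ is resampled in this way. Then
\[
\bar D:=\E_{u,v\in X}D(u,v)=\sqrt m\,\delta_0,\qquad w_0\cdot D=\sqrt m\sum_i(2i+1)\delta_i.
\]
On $I$, the function $\psi$ takes each of the values $\pm\eta/2$ with probability $(1-\eta)/2$. So $\delta_0\ge\eta/4$.

Now let $i\ge1$. The total variation of $\psi$ is $\eta$, so $\delta_i\le\eta2^{-i}$. Also, $t$ and $t'$ lie on the same side of $1/2$. Thus $|\psi(t)-\psi(t')|$ is at most $\eta/2$, and it is nonzero with probability at most $2\eta$, so $\delta_i\le\eta^2$. Together these give $\delta_i\le\eta^{3/2}2^{-i/2}$, and therefore
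\begin{equation}\label{eq:cost}
w_0\cdot D\le(1+O(\sqrt\eta))\bar D,\qquad\bar D\ge\eta\sqrt m/4.
\end{equation}

{\bf ii) Removing the sparse cuts.} Take $V_0$ and $d$ from Theorem~\ref{thm:metric}. Consider the linear program that maximizes $\sum_Sy_S\,\E_{u,v\in X}|\one_S(u)-\one_S(v)|$ over $y\ge0$, subject to
\[
\sum_Sy_S|\one_S(u)-\one_S(v)|\le d(u,v)\qquad\text{for all }u,v\in V_0.
\]
A feasible $y$ defines a 1-Lipschitz map $(y_S\one_S)_S$ into $\ell_1$, so the value is at most $C_0$. By duality there are weights $w_1$ with $w_1\cdot d\le C_0$ and $\cE_{w_1}(\one_S)\ge\Var_X(\one_S)$ for all $S$. Put
\[
\Phi:=\sqrt\eta\,\bar D/C_0\gtrsim\eta^{3/2}\sqrt m,\qquad w:=w_0+\Phi w_1.
\]
Then condition (b) of Lemma~\ref{lem:regular} holds. If the error $\delta$ in Theorem~\ref{thm:metric} is small enough, \eqref{eq:cost} gives condition (c) with $K=1+O(\sqrt\eta)$.

{\bf iii) Counting eigenvalues.} For the first part of the theorem, let
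\[
m:=\lfloor jk^{1/j}/12\rfloor,\qquad\gamma:=\tfrac32k^{-1/j}\le\tfrac34.
\]
Summing over the eigenvalues $\lambda$ of $\mathcal L_X$ with multiplicity,
\[
\sum_\lambda\gamma^\lambda=\Big(1+\sum_{i=0}^{R-1}2^i\gamma^{(i+1)^2}\Big)^m\le e^{3\gamma m}\le e^{3j/8}.
\]
Here we used $\sum_{i\ge0}2^i(3/4)^{i^2+2i}<3$. So the number of eigenvalues that are at most $j$ is at most
\[
\gamma^{-j}e^{3j/8}=k\,\big(\tfrac23e^{3/8}\big)^j<k.
\]
All eigenvalues are integers. Hence condition (a) holds with $\Lambda=j+1$, on the functions whose restriction to $X$ is orthogonal to the eigenfunctions just counted. Take $\eta$ to be a small constant multiple of $\eps^2$, rounded down to a power of $2$. Lemma~\ref{lem:regular} with $\delta=\eps/2$ gives $\lambda_k\ge(1-\eps)(j+1)\sdp$ and
\[
\phi(G)\gtrsim\eps^3\sqrt m\cdot\sdp\gtrsim\eps^3\sqrt j\,k^{1/(2j)}\cdot\sdp.
\]

For the second part, take $\eta=1/4$ and the largest $m$ with $|X|=q^m<k$. Then $m\gtrsim\log k/\log\log k$. Condition (a) holds for every $\Lambda$ on the functions that vanish on $X$. Lemma~\ref{lem:regular} gives graphs with $\lambda_k/\sdp$ arbitrarily large and $\phi(G)\gtrsim\sqrt m\cdot\sdp$.
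\end{proof}

\end{document}
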